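\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\one}{\mathbf{1}}
\newcommand{\EXP}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbK}{\mathbb{K}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\bT}{\bar T}
\newcommand{\bN}{{\bar N}}
\newcommand{\sfa}{\mathsf{a}}

\title[LIL for heavy tailed ergodic sums]{Laws of Iterated Logarithm for Heavy Tailed Ergodic Sums without Diophantine Conditions}
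\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the almost sure limit points of rescaled ergodic sums of an observable with a singularity $|y-x|^{-1/s}$ over an expanding circle map, for every point $x$ and every $0<s\le 2$. Above a critical normalization the limit points are increasing step functions, and an integral test gives the number of jumps. This removes the Diophantine condition from a theorem of Dolgopyat and Liu. Their description holds in the $J_1$ topology if and only if $x$ is not periodic, and it always holds in the $M_1$ topology. We also find the limit set at the critical normalization. For $s=2$ it is the union of Strassen's ball and the increasing step functions with one jump. The proofs cut a typical orbit into independent cycles adapted to the singularity.
\end{abstract}

\maketitle

\section{Introduction}

Let $S_n$ be a random walk whose steps are centered and have unit variance. By Strassen's theorem \cite{St}, the paths $t\mapsto S_{\lfloor Nt\rfloor}/\sqrt{2N\ln\ln N}$ accumulate almost surely on the set of absolutely continuous functions with $h(0)=0$ and $\int_0^1|h'|^2\le1$. This functional law of the iterated logarithm (LIL) passes to ergodic sums that can be approximated almost surely by a Brownian motion. For an expanding circle map and an observable with a singularity $|y-x|^{-1/s}$, such an approximation is available when $s>2$ \cite{DGM}. For $s\le2$ the variance is infinite, and another description is needed.

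Dolgopyat and Liu \cite{DL} gave one for $s<2$. They divide the sums by $N^{1/s}(\ln N)^\alpha$, where $\frac1{(r+1)s}<\alpha\le\frac1{rs}$. Their theorem states that the limit points in the Skorokhod $J_1$ topology form the set $\bbH_r$ of increasing step functions with at most $r$ jumps. For $s\ge1$ they assume that $x$ is Diophantine, which means that a small ball of radius $\varrho$ around $x$ does not return to itself within time $\epsilon|\ln\varrho|$.

We solve the problem for all $x$ and all $0<s\le2$, and for normalizations down to the critical one
\begin{equation}\label{bN}
b_N=N^{1/s}(\ln\ln N)^{1-1/s}\quad(s<2),\qquad b_N=\sqrt{N\ln N\,\ln\ln N}\quad(s=2).
\end{equation}
The results are as follows.
\begin{enumerate}
\item No Diophantine condition is needed. The $J_1$ limit set is $\bbH_r$ for every non-periodic $x$. This fails for periodic $x$, where we compute the $J_1$ limit set as well. The $M_1$ limit set is $\bbH_r$ for every $x$.
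\item The same holds for regular normalizations $L_N\gg b_N$, with $r\in\{0,1,\dots,\infty\}$ given by an integral test.
\item For $L_N=b_N$ and $s<2$ the limit set is a sublevel set of an explicit convex functional. In particular we obtain a $\liminf$ law with the exact constant.
\item For $L_N=b_N$ and $s=2$ the limit set is the union of a Strassen ball and $\bbH_1$. So a Gaussian fluctuation and a jump both occur at this scale, but never together.
\end{enumerate}

The argument of \cite{DL} uses high moments of truncated sums and a multiple Borel--Cantelli lemma, and the Diophantine condition serves to exclude short returns. We allow short returns and keep each cluster of them inside a single block of the orbit. The blocks are independent, and each block determines its own contribution to the sum up to a bounded error. Independence is obtained from Korepanov's decomposition of the reference measure \cite{Ko}. It is applied to an inducing time adapted to $x$, similar in spirit to the hyperbolic times of \cite{ABV}.

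Two bodies of earlier work are close to ours. The first concerns independent summands. The scale $b_N$ for $s<2$, and limit sets of the kind in (3), go back to Wichura \cite{Wi}. Integral tests for the number of large summands appear in Mori's work on trimming \cite{Mo}. Our estimates for independent sums use classical methods, and we prove them in the form we need. For tails of index two, Einmahl \cite{Ei} proved a generalized functional LIL, and B\'alint and Terhesiu \cite{BT} proved a generalized LIL for the infinite horizon Lorentz gas. Their normalizations $c_n$ satisfy $\sum_n\PP(|X|>c_n)<\infty$, which rules out jumps. The sequence $b_N$ does not satisfy this condition.

The second concerns clusters of large values. It is known from distributional limit theorems that clusters obstruct $J_1$ convergence \cite{BKS}. The geometric shape of a cluster at a periodic point and its effect on the tail constant are also known; see \cite{Go,FFT}, and \cite{FFMT} for large deviations. Auer and Liu \cite{AL} prove trimmed strong laws for general exponentially mixing systems, assuming that the singular point is slowly recurrent. These papers do not describe almost sure functional limit sets.

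Section \ref{ScResults} contains the main theorem and derives it from a regeneration property and two lemmas on independent sums. The regeneration property is proved in Section \ref{ScCycles}, and the two lemmas in Appendix \ref{AppInd}.

\section{Analogues of LIL for smooth expanding maps}\label{ScResults}

\subsection{The main result}
Let $f$ be a $C^2$ map of the circle $\bbS$ with $\gamma:=\min|f'|>1$. It has a unique absolutely continuous invariant probability $\mu$, whose density $\rho$ is positive and Lipschitz \cite{Vi}. Fix $x\in\bbS$, $a>0$, $0<s\le2$ and $\psi\in C^1(\bbS)$, and put
$$\phi(y)=\frac a{|y-x|^{1/s}}+\psi(y),\qquad X_k=\phi(f^ky),\qquad S_n=\sum_{k=1}^nX_k .$$
Then $\mu(\phi>t)\sim c_0t^{-s}$, where $c_0=2a^s\rho(x)$.

If $x$ has least period $q$, let $\Lambda=|(f^q)'(x)|$, $\theta=1-1/\Lambda$, and $\pi_{iq}=\Lambda^{-i/s}$ for $i\ge0$. If $x$ is not periodic, let $\theta=1$ and $\pi_0=1$. In both cases $\pi_j=0$ for all other $j\in\mathbb Z$. Set
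$$\sigma=\sum_j\pi_j,\qquad \kappa=c_0\theta\sigma^s,\qquad \mathfrak h=-\sum_{\pi_j>0}\frac{\pi_j}\sigma\ln\frac{\pi_j}\sigma .$$
For non-periodic $x$ this gives $\sigma=1$, $\kappa=c_0$ and $\mathfrak h=0$.

Write $v_N=\ln\ln N$ and $u_N=b_N/v_N$. The centering is
$$m_N=0\ \ (s<1),\qquad m_N=\int\min(\phi,u_N)\rd\mu-\kappa\mathfrak h\ \ (s=1),\qquad m_N=\int\phi\rd\mu\ \ (s>1).$$
We consider normalizations $L_N=\omega_Nb_N$, where either $\omega_N\equiv1$, or $\omega_N$ is slowly varying, eventually nondecreasing and tends to infinity. Define
\begin{equation}\label{WN}
W_N(t)=\frac{S_{\lfloor Nt\rfloor}-Ntm_N}{L_N},\qquad
r=\sup\Big\{p\in\mathbb Z_{\ge0}:\ \sum_N\frac{(NL_N^{-s})^p}{N}=\infty\Big\}.
\end{equation}

We view $W_N$ as an element of the space $\bbD$ of real valued c\`adl\`ag functions on $[0,1]$, with the $J_1$ or the $M_1$ topology. We use the following facts \cite[Chapter 12]{Wh}.
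\begin{enumerate}
\item[(T1)] Both topologies are metrizable and separable, and $J_1$ convergence implies $M_1$ convergence. Limit points are unchanged by perturbations that tend to zero uniformly and by factors that tend to one.
\item[(T2)] If $h_n\to h$ in $M_1$, then $h_n(0)\to h(0)$ and $h_n(1)\to h(1)$. Also $h_n(t_n)\to h(t)$ whenever $t_n\to t$ and $h$ is continuous at $t$.
\item[(T3)] If nondecreasing functions $h_n$ converge to $h\in\bbD$ on a dense set containing $0$ and $1$, then $g+h_n\to g+h$ in $M_1$ for every continuous $g$.
\end{enumerate}

For finite $r$, let $\bbH_r$ consist of the functions $\sum_{i=1}^pc_i\one_{[t_i,1]}$ with $0\le p\le r$, $c_i>0$ and $0<t_i\le1$. Let $\bbH_\infty$ consist of all nondecreasing $h\in\bbD$ with $h(0)=0$. To describe the critical case, let $\gamma_E$ be Euler's constant and define $z_*$ and $\Psi^*$ by the table
$$
\begin{array}{c|c|c}
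 & z_* & \Psi^*(z)\\ \hline
0<s<1 & s(1-s)^{\frac{1-s}s}\,(\kappa\Gamma(1-s))^{\frac1s} & (z_*/z)^{\frac s{1-s}}\text{ for }z>0,\ \ \infty\text{ for }z\le0\\[3pt]
s=1 & \kappa(\ln\kappa-1-\gamma_E) & \exp((z_*-z)/\kappa)\\[3pt]
1<s<2 & -s(s-1)^{\frac{1-s}s}\,|\kappa\Gamma(1-s)|^{\frac1s} & (\min(z,0)/z_*)^{\frac s{s-1}}\\[3pt]
s=2 & -\sqrt{2\kappa} & (z/z_*)^2
\end{array}
$$
Let $\bbK$ be the set of $h\in\bbD$ such that $h(0)=0$ and
$$\sum_i(t_i-t_{i-1})\,\Psi^*\Big(\frac{h(t_i)-h(t_{i-1})}{t_i-t_{i-1}}\Big)\le1$$
for every partition $0=t_0<\dots<t_n=1$. For $s=2$ this is the Strassen ball of absolutely continuous functions with $h(0)=0$ and $\int_0^1|h'|^2\le2\kappa$.

\begin{Thm}\label{ThMain}
Let $0<s\le2$ and let $x\in\bbS$ be arbitrary. Put
$$\cL=\begin{cases}\bbH_r&\text{if }\omega_N\to\infty,\\ \bbK&\text{if }\omega_N\equiv1\text{ and }s<2,\\ \bbK\cup\bbH_1&\text{if }\omega_N\equiv1\text{ and }s=2.\end{cases}$$
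Then the following holds for almost every $y$.
\begin{enumerate}
\item[(i)] The set of $M_1$ limit points of $\{W_N\}$ is $\cL$.
\item[(ii)] If $x$ is not periodic, the set of $J_1$ limit points is also $\cL$.
\item[(iii)] If $x$ is periodic, the $J_1$ limit points are exactly the elements of $\cL$ that are continuous on $[0,1)$.
\end{enumerate}
\end{Thm}

For $s=1$ we have $\theta\sigma=1$, so $\kappa=c_0$ and $m_N=c_0\ln N+O(\ln\ln\ln N)$. Hence the theorem contains the following statement about the normalizations of \cite{DL}.

\begin{Cor}\label{CorDL}
Let $0<s<2$, $\alpha>0$, $L_N=N^{1/s}(\ln N)^\alpha$ and $r=\lfloor1/(\alpha s)\rfloor$. For $s=1$ one may take $m_N=c_0\ln N$. Almost surely the $M_1$ limit set is $\bbH_r$. The $J_1$ limit set is $\bbH_r$ if $x$ is not periodic. It is $\{c\one_{\{1\}}:c\ge0\}$ if $x$ is periodic and $r\ge1$.
\end{Cor}

\begin{Cor}\label{CorLiminf}
For all $x\in\bbS$ and $0<s\le2$, almost surely
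$\displaystyle\liminf_{N\to\infty}\frac{S_N-Nm_N}{b_N}=z_*$.
\end{Cor}

\begin{Rem}
The statement of \cite[Theorem 2.1]{DL} needs two adjustments. First, it allows periodic $x$ when $s<1$, and there $J_1$ has to be replaced by $M_1$. Second, it uses no centering when $s=1$. Without centering, the $M_1$ limit points for $\alpha=1$ are the functions $c_0t+h(t)$ with $h\in\bbH_1$, and for $\alpha<1$ Corollary \ref{CorLiminf} gives $W_N(1)\to\infty$. Paths in \cite{DL} may take the values $\pm\infty$, whereas we count real valued limit points only. For a real valued limit the two notions of convergence agree.
\end{Rem}

\begin{Rem}
We do not describe the limit sets for $L_N=o(b_N)$. For such normalizations Corollary \ref{CorLiminf} shows that $W_N(1)\to\infty$ if $s<1$, and that $\liminf W_N(1)=-\infty$ if $s>1$.
\end{Rem}

\subsection{Regeneration}
Adding a constant to $\phi$ changes $W_N$ by $o(1)$ uniformly, so from now on $\phi\ge1$. We write $\|\cdot\|$ for the uniform norm and $A\wedge B=\min(A,B)$. The letter $C$ denotes constants that may change from line to line.

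\begin{Prop}\label{PrCycles}
There are an arc $\Delta\subset\bbS$, a countable set $\mathcal W$, independent identically distributed $w_1,w_2,\ldots\in\mathcal W$, and functions $T:\mathcal W\to\mathbb N$ and $Y:\mathcal W\to[1,\infty)$ with the following properties. The sequence $(w_j)$ determines a point $y$ that is uniformly distributed on $\Delta$. Put $T_j=T(w_j)$, $Y_j=Y(w_j)$, $\tau_n=T_1+\dots+T_n$ and $\bT=\EXP T_1$.
\begin{enumerate}
\item[(a)] All moments of $T_1$ are finite.
\item[(b)] $|S_{\tau_j}-S_{\tau_{j-1}}-Y_j|\le C$, and almost surely
$S_{\tau_n}=\sum_{j\le n}Y_j+O(\sqrt{n\ln\ln n})$.
\item[(c)] $\PP(Y_1>t)\sim\bT\kappa t^{-s}$. If $s>1$, then $\EXP Y_1=\bT m_N$. If $s=1$, then $\EXP(Y_1\wedge u_N)=\bT m_N+o(1)$.
\item[(d)] For $c,\eps>0$ there is $\delta>0$ such that for all large $L$ some set $\mathcal R(c,\eps,L)\subset\mathcal W$ has probability at least $\delta L^{-s}$ and the following property. If $w_j\in\mathcal R(c,\eps,L)$, then for some $k^*\in(\tau_{j-1},\tau_j]$
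$$\sum_{k\in\mathbb Z}\big|X_k\one_{\{\tau_{j-1}<k\le\tau_j\}}-cL\pi_{k-k^*}\big|\le\eps L .$$
\end{enumerate}
\end{Prop}

We call $(\tau_{j-1},\tau_j]$ the $j$-th \emph{cycle}, and $k^*$ its \emph{peak}.

Up to a factor tending to one and a uniformly small error, $W_N$ at $fy$ and $W_{N+1}$ at $y$ differ by a time change tending to the identity. So $y$ and $fy$ have the same limit sets, and the same $\liminf$ in Corollary \ref{CorLiminf}. Almost every orbit enters $\Delta$, and $f$ is nonsingular. It is therefore enough to consider the random point $y$ of the proposition.

Define
$$V_N(t)=\frac1{L_N}\sum_{j\le Nt/\bT}(Y_j-\bT m_N),\qquad 0\le t\le2 .$$
Let $\bN$ be any deterministic integer sequence with $\bN/N\to1$, and extend $W_N$ to $[0,3/2]$ by \eqref{WN}. Let $n(t)$ be the number of cycles completed by time $Nt$, and put $\chi_N(t)=\bT n(t)/\bN$. By (a) and the classical LIL, almost surely $\bT n(t)=Nt+O(\sqrt{Nv_N})$ uniformly in $t$. In particular $\chi_N(t)\to t$ uniformly, and the cycles involved have length $o(N)$. Both $(1+|m_N|)\sqrt{Nv_N}$ and $N|m_N-m_\bN|$ are $o(b_N)$. So (b) gives, almost surely and uniformly in $t\le3/2$,
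\begin{equation}\label{WV}
\frac{L_N}{L_\bN}W_N(t)=V_\bN(\chi_N(t))+\frac{S_{\lfloor Nt\rfloor}-S_{\tau_{n(t)}}}{L_\bN}+o(1).
\end{equation}
The middle term on the right lies between $0$ and $(Y_{n(t)+1}+C)/L_\bN$.

\subsection{Estimates for independent cycles}
Let $\mathcal D=[0,\infty)$ if $s<2$ and $\mathcal D=\mathbb R$ if $s=2$. For $\lambda\in\mathcal D$ put
$$\Psi(\lambda)=-\kappa\Gamma(1-s)\lambda^s\ \ (s\ne1,2),\qquad \Psi(\lambda)=\kappa\lambda(\ln\lambda+\gamma_E)\ \ (s=1),\qquad\Psi(\lambda)=\tfrac12\kappa\lambda^2\ \ (s=2).$$
A direct computation shows that $\Psi^*(z)=\sup_{\lambda\in\mathcal D}(-\lambda z-\Psi(\lambda))$. Let $B_N=\sqrt N(\ln N)^{1/3}$ and
$$U_N(t)=\frac1{b_N}\sum_{j\le Nt/\bT}\xi_j,\qquad
\xi_j=\begin{cases}Y_j-\bT m_N,&s<2,\\ Y_j\one_{\{Y_j\le B_N\}}-\bT m_N,&s=2.\end{cases}$$
Thus $U_N=\omega_NV_N$ when $s<2$. Let $\mathcal N=\{\lceil e^{k/\ln k}\rceil:k\ge3\}$. Ratios of consecutive elements of $\mathcal N$ tend to one, and $\sum_{N\in\mathcal N}(\ln N)^{-c}<\infty$ for $c>1$. Step functions $\lambda$ below are left continuous.

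\begin{Lem}\label{LmUpper}
Almost surely the following holds for every $\eps>0$. The indices $j,n$ range over $[1,2N/\bT]$.
\begin{enumerate}
\item[(a)] For each step function $\lambda:[0,2]\to\mathcal D$ with rational values and break points, and all large $N\in\mathcal N$,
$$-\int_0^t\lambda\rd U_N\le1+\eps+\int_0^t\Psi(\lambda(t'))\rd t'\qquad\text{for all }t\le2 .$$
\item[(b)] If $s=2$ and $N\in\mathcal N$ is large, then at most one $Y_j$ exceeds $B_N$. If moreover some $Y_j$ exceeds $\eps b_N$, then $\|U_N\|\le\eps$.
\item[(c)] If $r<\infty$, then for all large $N$ there is a level $A\le\eps L_N$ that is exceeded by at most $r$ of the $Y_j$. If $s<2$, it can be chosen so that also
$\max_n|\sum_{j\le n}(Y_j\wedge A-\bT m_N)|\le\eps L_N$.
\end{enumerate}
\end{Lem}

Call $g:[0,2]\to\mathbb R$ \emph{admissible} if it is continuous and piecewise linear, $g(0)=0$, and each slope equals $-\Psi'(\lambda)$ for some interior point $\lambda$ of $\mathcal D$. The last condition says that the slopes are positive if $s<1$ and negative if $1<s<2$; it is void for $s=1,2$. Put $I(g)=\int_0^2\Psi^*(g')$. Note that $\Psi^*$ takes arbitrarily small values at admissible slopes.

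\begin{Lem}\label{LmLower}
Let $\eps>0$.
\begin{enumerate}
\item[(a)] If $g$ is admissible, then $\PP(\|\omega_NV_N-g\|\le\eps)\ge(\ln N)^{-I(g)-o(1)}$.
\item[(b)] If $s=2$, or if $L_N\ge N^{1/s}v_N^2$ for all large $N$, then $\|V_N\|\to0$ in probability.
\item[(c)] If $\delta_Nv_N\to0$, then $\sup_{t\le\delta_N}|V_N(t)|\to0$ in probability.
\end{enumerate}
\end{Lem}

\subsection{Proof of Theorem \ref{ThMain}}

\subsubsection*{Step 1. Every limit point lies in $\cL$}
Suppose that $W_N\to h$ in $M_1$ along a subsequence. Then $h(0)=0$.

\emph{Case $s<2$, $r<\infty$.} Here $\omega_N\to\infty$, because $\omega_N\equiv1$ gives $r=\infty$. Apply Lemma \ref{LmUpper}(c) and \eqref{WV} with $\bN=N$. Up to a uniform error $(r+2)\eps+o(1)$, the value $W_N(t)$ is the sum of $X_k/L_N$ over those $k\le Nt$ that belong to a cycle with $Y_j>A$. Since $\eps$ is arbitrary, $W_N$ is within $o(1)$ of a nondecreasing function that is constant outside at most $r$ intervals of length $o(1)$. Pass to a subsequence along which these intervals converge to points. By (T2), $h\in\bbH_r$.

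\emph{Case $s<2$, $r=\infty$.} Let $\bN$ be the least element of $\mathcal N$ with $\bN\ge N$. Take a partition $0=t_0<\dots<t_n=1$ whose interior points are continuity points of $h$, and rational $\lambda_1,\dots,\lambda_n\ge0$. For $0<i<n$ choose rational $t_i'$ close to $t_i$, and put $t_0'=0$, $t_n'=2$. Apply Lemma \ref{LmUpper}(a) to $U_\bN=\omega_\bN V_\bN$, with $\lambda=\lambda_i$ on $(t'_{i-1},t'_i]$ and $t=\chi_N(1)$.

For $0<i<n$, evaluate \eqref{WV} at the end of cycle number $\lfloor\bN t_i'/\bT\rfloor$, where the middle term vanishes. By (T2), $V_\bN(t_i')$ is then as close to $h(t_i)$ as we wish, provided $t_i'$ is close to $t_i$ and $N$ is large. At the right endpoint, \eqref{WV} gives $V_\bN(\chi_N(1))\le h(1)+o(1)$. This inequality is enough because $\lambda_n\ge0$. With $\omega_\infty=\lim\omega_N$ we obtain
\begin{equation}\label{Dual}
-\sum_i\lambda_i\big(h(t_i)-h(t_{i-1})\big)\le\frac1{\omega_\infty}\Big(1+\sum_i(t_i-t_{i-1})\Psi(\lambda_i)\Big).
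\end{equation}
By right continuity this extends to all partitions. If $\omega_\infty=\infty$, it says that $h\in\bbH_\infty$. If $\omega_\infty=1$, the supremum over the $\lambda_i$ gives $h\in\bbK$.

\emph{Case $s=2$.} Here $r\le1$, with equality when $\omega_N\equiv1$. Keep $\bN$ as above and let $Z_N=\max_{j\le2\bN/\bT}Y_j/L_N$. Suppose that $Z_N\to0$ along a further subsequence. Then the middle term of \eqref{WV} tends to zero, and $\|V_\bN-U_\bN/\omega_\bN\|\to0$ by Lemma \ref{LmUpper}(b). So \eqref{Dual} holds for $\lambda_i$ of both signs. This gives $h=0$ if $\omega_\infty=\infty$, and $h\in\bbK$ if $\omega_\infty=1$.

Otherwise $Z_N$ stays away from zero. Then $r=1$ by Lemma \ref{LmUpper}(c). By Lemma \ref{LmUpper}(b), $\|U_\bN\|\to0$ and all cycles but one have $Y_j\le B_\bN=o(L_N)$. As in the first case, $h\in\bbH_1$.

\subsubsection*{Step 2. The obstruction at periodic points}
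Let $x$ have period $q$, and let $W_N\to h$ in $J_1$ along a subsequence. Suppose that $h$ has a jump of size $c\neq0$ at $t<1$. Then there are integers $k$ with $k/N\to t$ and $X_k/L_N\to c$, so $c>0$ and $f^ky\to x$. It follows that $X_{k+q}/L_N\to\pi_qc>0$. Thus $W_N$ has two distinct jumps that stay away from zero and whose times tend to $t$. This is incompatible with $J_1$ convergence. Hence $h$ is continuous on $[0,1)$.

\subsubsection*{Step 3. Realizing simple functions}
A \emph{target} is a function $h=g+\sum_{i=1}^pc_i\one_{[t_i,1]}$ on $[0,1]$, with $c_i>0$ and $0<t_1<\dots<t_p\le1$, in one of the following situations.
\begin{enumerate}
\item[(A)] $g=0$, $p\le r$, and the hypothesis of Lemma \ref{LmLower}(b) holds.
\item[(B)] $g=0$, $p$ is arbitrary, $\omega_N\to\infty$, and the hypothesis of Lemma \ref{LmLower}(b) fails.
\item[(C)] $\omega_N\equiv1$, $g$ is admissible with $I(g)<1$, and $p=0$ if $s=2$.
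\end{enumerate}
We claim that a given target is almost surely an $M_1$ limit point, that it is a $J_1$ limit point if $x$ is not periodic, and that for every $x$
\begin{equation}\label{UnifClose}
\liminf_{N\to\infty}\|W_N-h\|\le\max\{c_i:t_i<1\},\qquad\text{where }\max\emptyset=0 .
\end{equation}

Put $c_i'=c_i/\sigma$ if $t_i<1$, and $c_i'=c_i$ if $t_i=1$. Fix $0<\eps<\min(1,c_1,\dots,c_p)/5$ so small that the intervals $[t_i-\eps,t_i+\eps]$ are disjoint and lie to the right of $t_1/2$. In situation (A) let $N_k=Q^k$ with an integer $Q>4/t_1$ (with $Q=2$ if $p=0$). In (B) and (C) let $N_k=k^k$. Write $N=N_k$ and $n_k=\lfloor2N_k/\bT\rfloor$.

Let $E_k$ be the event that there are indices $j_1<\dots<j_p$ in $(n_{k-1},n_k]$ with two properties. First, $|j_i\bT/N-t_i|\le\eps$ and $w_{j_i}\in\mathcal R(c_i',\eps,L_N)$ for each $i$. Second, the remaining $Y_j$ with $n_{k-1}<j\le n_k$, listed in order as $Y_1',Y_2',\dots$, satisfy
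$$\Big|\frac1{L_N}\sum_{l\le n}(Y_l'-\bT m_N)-g\Big(\frac{n\bT}N\Big)\Big|\le\eps\qquad\text{for all }n .$$
For large $k$ this forces $Y_l'\le3\eps L_N$, while $Y_{j_i}\ge(c_i-\eps)L_N-C>3\eps L_N$. So different choices of $(j_i)$ give disjoint events. By independence and Proposition \ref{PrCycles}(d), there is $\delta>0$ with
$$\PP(E_k)\ge\delta\,(NL_N^{-s})^p\;\PP(\|V_N-g\|\le\eps).$$

We check that $\sum_k\PP(E_k)=\infty$. In (A) this follows from Lemma \ref{LmLower}(b), the definition of $r$, and regular variation. In (C) we have $\PP(E_k)\ge k^{-I(g)-o(1)}$ by Lemma \ref{LmLower}(a), since $NL_N^{-s}=v_N^{1-s}$ for $s<2$. In (B), apply Lemma \ref{LmLower}(a) to a linear $g_0$ with $I(g_0)<1/2$. Since $\omega_N\to\infty$, this gives $\PP(\|V_N\|\le\eps)\ge k^{-1/2}$ for large $k$. Moreover $\omega_N\le v_N^C$ for infinitely many integers $N$. By monotonicity there are infinitely many $K$ such that $\omega_{N_k}\le(\ln k)^{C}$ for all $k\in[K/2,K]$. The sum of $\PP(E_k)$ over such a block tends to infinity with $K$.

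The events $E_k$ are independent, so almost surely infinitely many of them occur. Let $G_k$ be the event that $|V_{N_k}(t)|\le\eps$ for all $t\le2N_{k-1}/N_k$. By Lemma \ref{LmLower}(b),(c) we have $\PP(G_k)\to1$, and $G_k$ is independent of $(E_l)_{l\ge k}$. Splitting according to the last $k\in[K,K']$ for which $E_k$ occurs, we get
$$\PP\Big(\bigcup_{k=K}^{K'}(E_k\cap G_k)\Big)\ge\inf_{k\ge K}\PP(G_k)\cdot\PP\Big(\bigcup_{k=K}^{K'}E_k\Big).$$
Let $K'\to\infty$ and then $K\to\infty$. We see that $E_k\cap G_k$ occurs infinitely often almost surely.

Let $\Pi(z)=\sum_{j\le z}\pi_j$, and let $k_i^*$ be the peak of cycle $j_i$. On $E_k\cap G_k$ with $k$ large, \eqref{WV} and Proposition \ref{PrCycles}(d) give $|k_i^*/N-t_i|\le2\eps$ and
$$\sup_{t\le3/2}\Big|W_N(t)-g(t)-\sum_ic_i'\,\Pi(Nt-k_i^*)\Big|\le C\eps .$$
Here we used that either $g=0$ or $n_{k-1}/n_k\to0$. Put $N'=k_p^*$ if $t_p=1$, and $N'=N$ otherwise. Let $\eps\to0$ along a countable set and take a diagonal sequence. Then $N'/N\to1$, so $L_{N'}/L_N\to1$ and $N|m_{N'}-m_N|=o(L_N)$. Consequently $k_i^*/N'\to t_i$ and
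$$\sup_{t\le1}\Big|W_{N'}(t)-g(t)-\sum_ic_i'\,\Pi(N't-k_i^*)\Big|\to0 .$$
The function $\Pi$ vanishes on $(-\infty,0)$ and increases from $\Pi(0)=1$ to $\sigma$. If $t_p=1$, the last summand is exactly $c_p\one_{\{1\}}$. If $t_i<1$, the $i$-th summand is nondecreasing and differs from $c_i\one_{[t_i,1]}$ by at most $c_i$. This difference tends to zero uniformly outside any neighborhood of $t_i$. These facts and (T3) give $M_1$ convergence and \eqref{UnifClose}. If $x$ is not periodic, then $\Pi=\one_{[0,\infty)}$, and the convergence holds in $J_1$. The claim is proved.

\subsubsection*{Step 4. Approximation}
We show that each $h\in\cL$ is a uniform limit of targets, and that the right side of \eqref{UnifClose} can be made to tend to zero if $h$ is continuous on $[0,1)$. A piecewise linear function on $[0,1]$ with admissible slopes and $\int_0^1\Psi^*(g')<1$ extends to an admissible function with $I(g)<1$. So it is enough to construct $g$ on $[0,1]$.

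If $\cL=\bbH_r$ with $r<\infty$, each element is a target. So are the elements of $\bbH_1$ when $s=2$ and $\omega_N\equiv1$. For $s=2$ and $h\in\bbK$, take polygonal interpolants of $(1-\delta)h$.

In the remaining cases fix $\delta>0$ and choose a partition such that $h$ oscillates by at most $\delta$ on each $[t_{i-1},t_i)$. For $h\in\bbH_\infty$ take the step function that agrees with $h$ at the points $t_i$.

Finally let $s<2$ and $h\in\bbK$. Since $\Psi^*(z)/|z|\to\infty$ as $z\to-\infty$, the function $h$ has no negative jumps. Put $z_i=(h(t_i-)-h(t_{i-1}))/(t_i-t_{i-1})$. As $\Psi^*$ is nonnegative and lower semicontinuous, $\sum(t_i-t_{i-1})\Psi^*(z_i)\le1$. Since $\Psi^*$ is strictly decreasing where it is positive and finite, the slopes $\tilde z_i=z_i+\delta$ make this sum less than one. They are admissible unless $1<s<2$ and $z_i+\delta\ge0$. In that case we take instead $\tilde z_i\in(-\delta,0)$, so close to zero that the sum stays below one. Let $g$ have the slopes $\tilde z_i$, and put
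$$c_i=h(t_i)-h(t_i-)+(z_i+\delta-\tilde z_i)(t_i-t_{i-1})\ge0 .$$
After dropping the zero $c_i$ we have a target. It equals $h(t)+\delta t$ at the partition points, so it is within $C\delta$ of $h$. Also $c_i\le h(t_i)-h(t_i-)+3\delta$.

Limit sets are closed. So by Step 3 each given $h\in\cL$ is almost surely a limit point, in the topologies stated in the theorem. Apply this to a countable $J_1$-dense subset of $\cL$, and to one of the set in (iii). Together with Steps 1 and 2, this proves the theorem. \qed

\begin{proof}[Proof of Corollary \ref{CorLiminf}]
Take $\omega_N\equiv1$. The function $z_*t$ belongs to $\bbK$, so $\liminf W_N(1)\le z_*$. For the other direction note that $V_N\ge U_N$. By \eqref{WV} and Lemma \ref{LmUpper}(a) with a constant rational $\lambda>0$, we have $\liminf W_N(1)\ge-(1+\Psi(\lambda))/\lambda$. The supremum of the right side over $\lambda>0$ is $z_*$.
\end{proof}

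\section{Proof of Proposition \ref{PrCycles}}\label{ScCycles}

\subsection{Good words}
Cut the circle at a fixed point of $f$. Then $f$ becomes a map of $(0,1)$ with finitely many full branches. For a word $w=i_1\dots i_n$ of length $|w|=n$, let $F_w=F_{i_1}\circ\dots\circ F_{i_n}$ be the corresponding inverse branch of $f^n$. Its image is a \emph{cylinder} of generation $n$. We have $|F_w'|\le\gamma^{-|w|}$, and $\ln|F'_w|$ is Lipschitz with a constant $D$ independent of $w$ (bounded distortion).

Define $\beta\in(1/\gamma,1)$ by $\beta^{1+1/s}=\gamma^{-1/2}$. A cylinder $\Delta$ and a number $\eps_0\in(0,1)$ will be chosen shortly. Call a word $w$ \emph{far} if
$$\operatorname{dist}(F_w\Delta,x)\ge\eps_0\beta^{|w|}.$$
Call it \emph{good} if all its suffixes, including the empty one and $w$ itself, are far. Distances are measured on the circle. If $w'$ is far, then on $\Delta$
$$|(\phi\circ F_{w'})'|\le C(\eps_0\beta^{|w'|})^{-1-1/s}\gamma^{-|w'|}\le C\gamma^{-|w'|/2}.$$
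Summing over suffixes, we find that for every good word $w$ and all $z,z'\in\Delta$
\begin{equation}\label{Osc}
\sum_{k=1}^{|w|}\big|\phi(f^kF_wz)-\phi(f^kF_wz')\big|\le C,
\end{equation}
with $C$ independent of $w$. Note also that if $w,w'$ are good and $F_{w'}\Delta\subset\Delta$, then $ww'$ is good.

Let $\mathcal B_j$ be the union of the sets $F_w\Delta$ over the words of length $j$ that are not far. The cylinders of these words meet the ball $B(x,\beta^j)$, so their total length is at most $2\beta^j+2\gamma^{-j}\le4\beta^j$. By bounded distortion $\mu(\mathcal B_j)\le C_1\beta^j\mu(\Delta)$, where $C_1$ depends neither on $\Delta$ nor on $\eps_0$.

Choose $J_0$ with $C_1\sum_{j>J_0}\beta^j\le1/2$. Choose a cylinder $\Delta$, of generation $n_0$ say, whose closure avoids $x,fx,\dots,f^{J_0}x$. Then choose $\eps_0$ so small that all words of length at most $J_0$ are far. With these choices, for every $\ell$ the set
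$$\Omega_\ell=\bigcup_{|w|=\ell,\ w\text{ good}}F_w\Delta=f^{-\ell}\Delta\setminus\bigcup_{j\le\ell}f^{-(\ell-j)}\mathcal B_j$$
satisfies $\mu(\Omega_\ell)\ge\mu(\Delta)/2$.

Let $\nu$ be the normalized Lebesgue measure on $\Delta$. For $y\in\Delta$, let $R(y)$ be the least $n\ge1$ such that $f^ny\in\Delta$ and the first $n$ symbols of the itinerary of $y$ form a good word.

\begin{Lem}\label{LmReturn}
All moments of $R$ with respect to $\nu$ are finite.
\end{Lem}

\begin{proof}
For $\ell\ge n_0$ the set $\Omega_\ell$ is, up to a finite set, a union of cylinders of generation $2\ell$. By bounded distortion there is $\delta>0$, independent of $\ell$, such that the points with $f^{2i\ell}y\notin\Omega_\ell$ for all $0\le i<\ell$ have measure at most $(1-\delta)^\ell$.

Suppose that $R(y)>2\ell^2$ and $f^{2i\ell}y\in\Omega_\ell$ for some $i<\ell$. Put $n=(2i+1)\ell$. Then $f^ny\in\Delta$, so the word of the first $n$ symbols has a suffix that is not far. Its length $j$ exceeds $\ell$. Hence $|f^{n-j}y-x|\le\beta^j+\gamma^{-j}\le2\beta^\ell$. By invariance of $\mu$,
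$$\nu(R>2\ell^2)\le C(1-\delta)^\ell+C\ell^2\beta^\ell .\qedhere$$
\end{proof}

The event $\{R=n\}$ depends only on the first $n+n_0$ symbols. So, up to a null set, $\Delta$ is the disjoint union of sets $F_\sfa\Delta$, where $\sfa$ runs over a countable family $\mathcal A$ of good words and $R=|\sfa|$ on $F_\sfa\Delta$.

\subsection{Independent cycles}
Let $\mathcal W$ be the set of nonempty concatenations of elements of $\mathcal A$. All these words are good. Following \cite{Ko}, we construct a probability vector $(p_w)_{w\in\mathcal W}$ such that
\begin{equation}\label{SelfSim}
\nu=\sum_{w\in\mathcal W}p_w\,(F_w)_*\nu .
\end{equation}
Choose $D_1$ with $D_2:=D_1/\gamma+D<D_1$, and then $\eta\in(0,1)$ with $1-\eta e^{D_2}\ge D_2/D_1$. Define functions on $\Delta$ by $\zeta_\emptyset=1$ and, for $\sfa\in\mathcal A$,
$$\tilde\zeta_{w\sfa}=(\zeta_w\circ F_\sfa)\,|F_\sfa'|,\qquad p_{w\sfa}=\eta\int\tilde\zeta_{w\sfa}\rd\nu,\qquad\zeta_{w\sfa}=\tilde\zeta_{w\sfa}-p_{w\sfa}.$$
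If $\ln\zeta_w$ is $D_1$-Lipschitz, then $\ln\tilde\zeta_{w\sfa}$ is $D_2$-Lipschitz, so $p_{w\sfa}\le\eta e^{D_2}\min\tilde\zeta_{w\sfa}$. Therefore $\zeta_{w\sfa}$ is positive and $\ln\zeta_{w\sfa}$ is again $D_1$-Lipschitz. By a change of variables,
$$(F_w)_*(\zeta_w\nu)=\sum_{\sfa}p_{w\sfa}(F_{w\sfa})_*\nu+\sum_\sfa(F_{w\sfa})_*(\zeta_{w\sfa}\nu).$$
Iterate this identity. The remainder after $n$ steps has mass $(1-\eta)^n$, which proves \eqref{SelfSim}.

Let $w_1,w_2,\dots$ be independent with law $(p_w)$, and put $T(w)=|w|$. The probability that $w_1$ begins with $w\sfa$ is
$$\int\tilde\zeta_{w\sfa}\rd\nu=\int_{F_\sfa\Delta}\zeta_w\rd\nu\le e^{D_1}\nu(F_\sfa\Delta)\int\zeta_w\rd\nu .$$
So the length of the $n$-th $\mathcal A$-letter of $w_1$, taken to be zero if there is no such letter, has $p$-th moment at most $e^{D_1}(1-\eta)^{n-1}\int R^p\rd\nu$. Lemma \ref{LmReturn} and Minkowski's inequality give (a).

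For $j\ge0$ let $y_j=\lim_nF_{w_{j+1}}\circ\dots\circ F_{w_n}(z)$, which does not depend on $z\in\Delta$. By \eqref{SelfSim}, $y_j$ has law $\nu$, and it is independent of $w_1,\dots,w_j$. Put $y=y_0$. Then $y_{j-1}=F_{w_j}y_j$ and $f^{\tau_j}y=y_j$. Define
$$Y(w)=\int\sum_{k=1}^{|w|}\phi(f^kF_wz)\rd\nu(z).$$
By \eqref{Osc}, the variable $S_{\tau_j}-S_{\tau_{j-1}}-Y_j$ is bounded. Its conditional mean given $w_1,\dots,w_j$ is zero. Hence
$$\mathcal M_n=\EXP\Big(S_{\tau_n}-\sum_{j\le n}Y_j\ \Big|\ w_1,\dots,w_n\Big)$$
is a martingale. Applying \eqref{Osc} to the good word $w_1\dots w_n$, we see that $\mathcal M_n$ differs from $S_{\tau_n}-\sum_{j\le n}Y_j$ by at most $C$. In particular its increments are bounded. The maximal Azuma--Hoeffding inequality along $n=2^k$ gives $\mathcal M_n=O(\sqrt{n\ln\ln n})$ almost surely. This proves (b).

From now on we consider only the first cycle and write $T=T_1$. The measure $G\mapsto\EXP\sum_{k=1}^TG(f^ky)$ is finite and absolutely continuous. It is invariant because $f^Ty$ and $y$ have the same law. By uniqueness of $\mu$ we obtain Kac's formula
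\begin{equation}\label{Kac}
\EXP\sum_{k=1}^TG(f^ky)=\bT\int G\rd\mu\qquad(G\ge0).
\end{equation}
In particular $\EXP Y_1=\EXP S_T=\bT\int\phi\rd\mu$ when $s>1$.

\subsection{The shape of a large cycle}
Let $M=\max_{1\le k\le T}X_k$, and let $k^*$ be the first time at which the maximum is attained. Put
$$X_j^*=X_{k^*+j}\one_{\{1\le k^*+j\le T\}},\qquad\cE=\sum_{j\in\mathbb Z}|X_j^*-M\pi_j| .$$

\begin{Lem}\label{LmShape}
As $t\to\infty$, we have $\PP(M>t)\sim\bT\theta c_0t^{-s}$, and $\PP(\cE>\eps t)=o(t^{-s})$ for each $\eps>0$.
\end{Lem}

\begin{proof}
We use three observations. The first is that for fixed $j\ge1$
\begin{equation}\label{Local}
\lim_{z\to x}\frac{\phi(f^jz)}{\phi(z)}=\pi_j<1,\qquad\text{and $\phi\circ f^j$ is bounded near $x$ if $\pi_j=0$.}
\end{equation}
The second is that $|f^ky-x|\ge\eps_0\beta^{T-k}$ for $1\le k\le T$, because $w_1$ is good. So $T-k$ is large whenever $X_k$ is large. The third is that for all $j,t\ge1$
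\begin{equation}\label{Pair}
\mu(\phi>t,\ \phi\circ f^j>t)\le Ct^{-s}(\gamma^{-j}+t^{-s}).
\end{equation}
Indeed, $\{\phi>t\}$ lies in an arc $B$ of length at most $Ct^{-s}$. The cylinders of generation $j$ that meet $B$ have total length at most $|B|+2\gamma^{-j}$. The set $f^{-j}B$ occupies a proportion at most $C|B|$ of each of them.

\emph{The maximum.} Let $A_t=\{\phi>t\}$ if $x$ is not periodic, and $A_t=\{\phi>t\ge\phi\circ f^q\}$ if $x$ has least period $q$. By \eqref{Local}, $\mu(A_t)\sim\theta c_0t^{-s}$, and for each fixed $j\ge1$ the set $A_t\cap f^{-j}A_t$ is empty when $t$ is large. Let $Z$ count the $k\in[1,T]$ with $f^ky\in A_t$. For large $t$ we have $Z\ge1$ if and only if $M>t$. To see this, consider the last $k\le T$ with $X_k>t$ and use the second observation. Thus
$$\PP(M>t)=\EXP Z-\EXP(Z-1)_+,\qquad \EXP Z=\bT\mu(A_t).$$
For any fixed $J$ and large $t$, part (a), \eqref{Kac} and \eqref{Pair} give
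$$\EXP(Z-1)_+\le\EXP\big(T\one_{\{T>t^{s/2}\}}\big)+\bT\sum_{J<j\le t^{s/2}}\mu(A_t\cap f^{-j}A_t)\le Ct^{-s}\big(\gamma^{-J}+o(1)\big).$$
Since $J$ is arbitrary, the first assertion follows.

\emph{Terms far from the peak.} If $j\ne0$ and $X_j^*>t$, then the cycle contains two values above $t$ that are $|j|$ steps apart. So \eqref{Kac} and \eqref{Pair} give $\PP(X_j^*>t)\le Ct^{-s}(\gamma^{-|j|}+t^{-s})$. Integrating, with $\vartheta=\min(s,1)/2$, we get
$$\EXP(X_j^*\wedge t)^3\le Ct^{3-s}(\gamma^{-|j|}+t^{-\vartheta}).$$
Sum the $L^3$ norms over $J<|j|\le t^{\vartheta/6}$. The terms with larger $|j|$ add up to at most $tT\one_{\{T>t^{\vartheta/6}\}}$, which tends to zero in $L^3$ by (a). Hence for every $J\ge0$
\begin{equation}\label{L3}
\Big\|\sum_{|j|>J}X_j^*\wedge t\Big\|_{L^3}\le Ct^{1-s/3}\big(\gamma^{-J/3}+o(1)\big).
\end{equation}
For $\eps<1$, Markov's inequality now gives
$\PP(\sum_{|j|>J}X_j^*>\eps t)\le C\eps^{-3}t^{-s}(\gamma^{-J}+o(1))$.

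\emph{Terms near the peak.} Fix $J$ and let $1\le j\le J$. By \eqref{Local} and the second observation, $X_j^*/M\to\pi_j$ uniformly as $M\to\infty$. The values $X_{-j}^*$ are bounded by a constant depending on $J$, since otherwise \eqref{Local} would give $X_{k^*}<X_{k^*-j}$. Therefore, for fixed $K$ and large $t$, the inequality $M\le Kt$ implies $\sum_{|j|\le J}|X_j^*-M\pi_j|\le\eps t$. If $J$ is so large that $K\sum_{j>J}\pi_j\le\eps$, we conclude that
$$\limsup_{t\to\infty}t^s\,\PP(\cE>3\eps t)\le CK^{-s}+C\eps^{-3}\gamma^{-J}.$$
Let $J\to\infty$ and then $K\to\infty$.
\end{proof}

The proof needs no rate at which the return times of small balls around $x$ tend to infinity. This is why Diophantine properties play no role.

Since $|S_T-\sigma M|\le\cE$ and $|S_T-Y_1|\le C$, the lemma gives
$$\PP(Y_1>t)\sim\PP(S_T>t)\sim\bT\theta c_0\sigma^st^{-s}=\bT\kappa t^{-s}.$$
It also shows that the event $\{\sigma|M-cL|\le\eps L/4,\ \cE\le\eps L/4\}$ has probability at least $\delta L^{-s}$ for some $\delta>0$ and all large $L$. Let $\mathcal R(c,\eps,L)$ be the set of words $w_1$ for which this event occurs for at least one $y_1\in\Delta$. For that $y_1$ the sum in (d) is at most $\eps L/2$. By \eqref{Osc} it is at most $\eps L/2+C$ for every $y_1\in\Delta$, with the same $k^*$. This proves (d).

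\subsection{The centering for $s=1$}
Only the last assertion of (c) remains. Write $u=u_N$. We have $Y_1=\EXP(S_T\mid w_1)$ and $|Y_1-S_T|\le C$. So
$$|\EXP(Y_1\wedge u)-\EXP(S_T\wedge u)|\le C\,\PP(Y_1>u-C)\to0 .$$
By \eqref{Kac} it is enough to show that
$$\Theta=\sum_j(X_j^*\wedge u)-S_T\wedge u$$
satisfies $\EXP\Theta\to\bT\kappa\mathfrak h$. The variable $\Theta$ vanishes unless $S_T>u$, an event of probability $\sim\bT\kappa/u$. Also $0\le\Theta\le\sum_{j\ne0}X_j^*\wedge u$. By \eqref{L3} with $J=0$, the variables $\Theta/u$ are bounded in $L^3$ conditionally on $S_T>u$, hence uniformly integrable.

Under this conditioning $\cE/u\to0$ in probability, and $S_T/u$ converges in law to a variable $P$ with $\PP(P>z)=1/z$ for $z\ge1$. Thus $\Theta/u$ converges in law to $\sum_j\min(P\pi_j/\sigma,1)-1$. For $0<c\le1$ we have $\EXP\min(cP,1)=c-c\ln c$. So the limit has mean $\mathfrak h$, and Proposition \ref{PrCycles} is proved. \qed

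\appendix

\section{Estimates for sums of independent cycles}\label{AppInd}

Write $Y=Y_1$, $u=u_N$ and $v=v_N$. We first show that for $\lambda\in\mathcal D$
\begin{equation}\label{Cumulant}
\frac N{\bT v}\,\ln\EXP e^{-\lambda\xi_1/u}\to\Psi(\lambda).
\end{equation}
Let $s<2$, so that $u^s=N/v$. Let $(\mathsf m,\iota)$ be $(0,0)$ if $s<1$, $(\EXP(Y\wedge u),\one_{[0,1]})$ if $s=1$, and $(\EXP Y,1)$ if $s>1$. By Proposition \ref{PrCycles}(c) and dominated convergence,
$$\EXP e^{-\lambda Y/u}-1+\frac{\lambda\mathsf m}u=\int_0^\infty\lambda\big(\iota(t)-e^{-\lambda t}\big)\PP(Y>ut)\rd t=\bT u^{-s}\big(\Psi(\lambda)+o(1)\big).$$
Since $(\EXP e^{-\lambda Y/u}-1)^2=o(u^{-s})$ and $\mathsf m-\bT m_N=o(u^{1-s})$, we obtain \eqref{Cumulant}. For $s=2$ we have $u^2=N\ln N/v$ and
$$|\xi_1|\le CB_N=o(u),\qquad\EXP\xi_1=O(1/B_N),\qquad\operatorname{Var}\xi_1\sim\bT\kappa\ln N .$$
So \eqref{Cumulant} follows from Taylor's formula.

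Let $\lambda:[0,2]\to\mathcal D$ be a step function and $\lambda_j=\lambda(j\bT/N)$. The products
\begin{equation}\label{Mart}
\prod_{j\le n}\frac{e^{-\lambda_j\xi_j/u}}{\EXP e^{-\lambda_j\xi_j/u}}
\end{equation}
form a positive martingale with mean one. Since $1/u=v/b_N$, Doob's inequality and \eqref{Cumulant} give, for $c>0$,
\begin{equation}\label{Doob}
\PP\Big(\sup_{t\le2}\Big\{-\int_0^t\lambda\rd U_N-\int_0^t\Psi(\lambda(t'))\rd t'\Big\}>c\Big)\le(\ln N)^{-c+o(1)}.
\end{equation}
For $s=2$, taking small constants $\lambda$ of both signs, we get for each $\eps>0$ some $\delta>0$ with
\begin{equation}\label{Usmall}
\PP(\|U_N\|>\eps/2)\le(\ln N)^{-\delta}\qquad\text{for large }N .
\end{equation}
For $s<2$ and any level $A\ge u$, Proposition \ref{PrCycles}(c) gives
\begin{equation}\label{Trunc}
\EXP(Y\wedge A)^2\le CA^{2-s},\qquad
|\EXP(Y\wedge A)-\bT m_N|\le\begin{cases}CA^{1-s},&s\ne1,\\ C(1+\ln(A/u)),&s=1.\end{cases}
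\end{equation}

\begin{proof}[Proof of Lemma \ref{LmUpper}]
Part (a) follows from \eqref{Doob} with $c=1+\eps$ and the Borel--Cantelli lemma.

(b) The probability that two of the $Y_j$ exceed $B_N$ is $O((\ln N)^{-4/3})$. Replacing one $Y_j$ by an independent copy changes $U_N$ by at most $B_N/b_N\to0$. So the probability that $\|U_N\|>\eps$ and some $Y_j$ exceeds $\eps b_N$ is at most
$$CN\,\PP(Y>\eps b_N)\,\PP(\|U_N\|>\eps/2)\le C(\ln N)^{-1-\delta},$$
by \eqref{Usmall}. Both bounds are summable over $\mathcal N$.

(c) Let $2^{k-1}<N\le2^k$ and $A=\delta L_{2^k}$, with $\delta$ small in terms of $\eps$, $r$ and $s$. Put $d_k=2^kL_{2^k}^{-s}$. By the definition of $r$ and regular variation, $\sum_kd_k^{r+1}<\infty$. The probability that $r+1$ of the $Y_j$ with $j\le2^{k+1}/\bT$ exceed $A$ is at most $Cd_k^{r+1}$. This proves the first assertion.

Let $s<2$. The maximal form of Bennett's inequality says that for independent centered variables bounded by $A$, with total variance $\Sigma^2$, some partial sum exceeds $pA$ in modulus with probability at most $2(e\Sigma^2/(pA^2))^p$. Take $p=r+1$ and the variables $Y_j\wedge A-\EXP(Y\wedge A)$. Their total variance is at most $C2^kA^{2-s}$, so the bound is again $Cd_k^{r+1}$.

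It remains to check that $N|\EXP(Y\wedge A)-\bT m_N|=o(L_N)$. Sum the convergent series in \eqref{WN} over $[\sqrt N,N]$ and use the monotonicity of $\omega$. This gives $NL_N^{-s}\le C(\ln N)^{-1/(r+1)}$, and the required estimate follows from \eqref{Trunc}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{LmLower}]
(a) Let $\lambda$ be the step function with $g'=-\Psi'(\lambda)$. Let $\tilde\PP$ be the measure whose density is \eqref{Mart} with $n=\lfloor2N/\bT\rfloor$. Under $\tilde\PP$ the $\xi_j$ are independent. For a small constant $\delta$ of either sign, their normalized cumulants at $\delta$ converge by \eqref{Cumulant} to
$$\Psi(\lambda+\delta)-\Psi(\lambda)=-\delta g'+O(\delta^2).$$
The argument for \eqref{Doob}, applied under $\tilde\PP$, therefore gives $\tilde\PP(\|U_N-g\|\le\eps)\to1$ for every $\eps>0$.

If $s=2$, each factor in \eqref{Mart} is $1+o(1)$ uniformly. So with $\tilde\PP$-probability tending to one no $Y_j$ exceeds $B_N$, and then $U_N=\omega_NV_N$. On the event $\|U_N-g\|\le\eps$ we have
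$$\frac{\mathrm d\PP}{\mathrm d\tilde\PP}=\exp\Big\{v\Big(\int_0^2\lambda\rd U_N+\int_0^2\Psi(\lambda)+o(1)\Big)\Big\}\ge(\ln N)^{-I(g)-C\eps-o(1)},$$
because $\lambda g'+\Psi(\lambda)=-\Psi^*(g')$. Since $\eps$ may be decreased at will, (a) follows.

(b), (c) For $s=2$ both assertions follow from \eqref{Usmall} and $N\PP(Y>B_N)\to0$. For $s<2$, truncate at $A=L_N$ in (b) and at $A=u$ in (c). The expected number of terms above $A$ is at most $CNL_N^{-s}$ in (b) and $C\delta_Nv$ in (c), so it tends to zero. By \eqref{Trunc}, the means of the truncated partial sums, centered as in $V_N$, are $o(L_N)$, and their variances are $o(L_N^2)$. Kolmogorov's maximal inequality completes the proof.
\end{proof}

\end{document}
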